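\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{>0}}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\kk}{\mathfrak k}
\newcommand{\el}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\s}{\mathfrak s}
\newcommand{\tor}{\mathfrak t}
\newcommand{\uu}{\mathfrak u}
\newcommand{\vv}{\mathfrak v}
\newcommand{\W}{\mathcal W}
\newcommand{\GW}{\mathcal{GW}}
\newcommand{\F}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\ch}{\operatorname{char}_q}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\iu}{\mathrm i}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
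\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Characters of Galilean $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character of every irreducible highest weight module over the Galilean $W$-algebra of an arbitrary simple Lie algebra is expressed by Kazhdan--Lusztig polynomials of a finite Weyl group. There is no restriction on the highest weight or on the Virasoro central charge. Composition multiplicities of Verma modules are obtained, and the reducibility criterion and simplicity theorem known for the Galilean $W_3$ algebra are extended to all types. For Galilean $W_3$ all characters are listed explicitly.
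\end{abstract}
\maketitle

\section{Introduction}

A Galilean $W$-algebra is a limit of a tensor product of two copies of a $W$-algebra, in which both central charges tend to infinity while their sum $c_L$ stays finite. Each generator is doubled, and half of the new generators commute with each other. Such algebras appear as asymptotic symmetries of higher spin gravity in flat space \cite{AB}. The contraction was carried out for several $W$-algebras, including $W_4$ and $W_5$, in \cite{RR}. A free field construction in type $A$ is given in \cite{FH}, and related $W$-algebras of Takiff type are introduced in \cite{M}.

The representation theory is well understood in rank one, where the contraction gives the Lie algebra $W(2,2)$, or BMS$_3$. Reducibility of its Verma modules, subsingular vectors, irreducible characters and composition series were determined in \cite{ZD}, \cite{R1} and \cite{JLPZ}. See \cite{APRY} for a summary and for the tensor structure.

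In rank two the commutation relations are no longer linear. Radobolja \cite{R} constructed the Galilean $W_3$ vertex algebra $\GW_3(c_L,c_M)$, $c_M\neq0$, decided which of its Verma modules are reducible, and proved that it is simple. He also found the subsingular vectors at level one. He expected that subsingular vectors are detected in general by integrality of certain parameters, and that his results have analogues for other Galilean algebras. As far as we know, the characters of irreducible quotients of reducible Verma modules have remained unknown in rank at least two, apart from the vacuum.

In this paper we compute the characters of all irreducible highest weight modules over the Galilean $W$-algebra $\GW^k(\g)$ of any simple Lie algebra $\g$. The algebra is defined in Section \ref{defs}; the parameter $k\in\C$ is equivalent to $c_L$. A generic highest weight is given by a pair $\mu,\lambda$ of elements of a Cartan subalgebra, with $\mu$ regular. Let $\el\subset\g$ be the reductive subalgebra whose positive roots are the roots $\alpha$ with $\alpha(\mu)\in\N$. Then
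\begin{equation}\label{regular}
\ch L[\mu,\lambda]=\frac{\prod_{\alpha(\mu)\in\N}(1-q^{\alpha(\mu)})^2}{\prod_{n\geq1}(1-q^n)^{2\operatorname{rank}\g}}\ \ch L_{\el}(\lambda-2\rho_\el).
\end{equation}
The remaining highest weights include those which do not occur in Fock modules. For them, $\el$ is replaced by the centraliser of a nilpotent element of $\el$ (Theorem \ref{reduction}). In all cases the answer is a closed Kazhdan--Lusztig formula (Theorem \ref{main}). It implies the reducibility criterion and simplicity in every type (Corollary \ref{simple}). We also obtain the composition multiplicities of Verma modules, and hence the weights of all subsingular vectors (Theorem \ref{mult}). Section \ref{w3} lists the characters of $\GW_3(c_L,c_M)$.

The shape of the answer follows that for finite-dimensional Takiff algebras. Their Verma modules were studied in \cite{W}, and their category $\mathcal O$ was reduced to a centraliser by Chaffe \cite{Ch} and Chaffe and Topley \cite{CT}; see also \cite{CHZ}. That reduction uses parabolic induction and twisting functors, which are not at hand for a non-linear algebra. We instead split off a Weyl algebra by means of a filtration. The idea of passing to a stabiliser belongs to Mackey theory \cite{D}, and splitting off a Weyl algebra along a symplectic leaf is in the spirit of \cite{Lo}. The passage to the stabiliser produces a $2$-cocycle, and the main point is to determine it at singular weights (Subsection \ref{cocycle}).

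We do not give formulas for the subsingular vectors themselves. Nor do we treat the degenerate algebra with $c_M=0$ from \cite[Appendix B]{R}.

\section{Definitions}\label{defs}

Let $\g=\n_-\oplus\h\oplus\n$ be a simple Lie algebra of rank $\ell$ with adjoint group $G$. We identify $\h$ with $\h^*$ by the normalised invariant form $(\,|\,)$. Let $(e,2\rho^\vee,f)$ be a principal $\mathfrak{sl}_2$-triple with $f\in\n_-$. Choose a basis $p_1,\ldots,p_\ell$ of $\vv=\g^e$ with $[\rho^\vee,p_i]=(d_i-1)p_i$.

We recall what we need about the principal $W$-algebra of $\g$ (\cite{FF}, \cite[Chapter 15 and \S16.8]{FBZ}, \cite{A}). Let $\hbar^{-1}$ be the level plus the dual Coxeter number. The $W$-algebra has a form $\W$ over $\C[[\hbar]]$ with the following properties.
\begin{itemize}
\item[(W1)] $\W$ is freely generated by fields $W_i(z)=\sum_n W_i(n)z^{-n-d_i}$, $1\leq i\leq\ell$. The quotient $\W/\hbar\W$ is commutative. With the bracket $\hbar^{-1}[\ ,\ ]$ it is the classical Drinfeld--Sokolov reduction, and the $W_i$ are the coordinates of the operator $\partial_z+f+\sum W_i(z)p_i$.
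\item[(W2)] $\W$ embeds in the Heisenberg algebra of an $\h$-valued field $b(z)$ with form $\hbar(\,|\,)$. Modulo $\hbar$ this is the Miura map, which brings $\partial_z+f+b(z)$ to the above form. The conformal vector lies in $\hbar^{-1}\W$ and equals $\hbar^{-1}\big(\frac12(b|b)+(\rho^\vee-\hbar\rho|\partial b)\big)$. For each simple root $\alpha$, the image of $\W[\hbar^{-1}]$ lies in $\mathrm{Vir}_\alpha\otimes\pi_{\alpha^\perp}$. Here $\mathrm{Vir}_\alpha$ is generated by the $\alpha$-component of the conformal vector, and $\pi_{\alpha^\perp}$ by the components of $b$ orthogonal to $\alpha$.
\item[(W3)] For any prescribed eigenvalues of the $W_i(0)$ there is a Verma module. The ordered monomials in the $W_i(n)$, $n<0$, form its basis.
\end{itemize}

Fix $k\in\C$, let $\A=\C[[\epsilon]]$, and put
\[
\hbar_1=-\epsilon/(1-k\epsilon),\qquad \hbar_2=\epsilon,\qquad\text{so that}\qquad\hbar_1^{-1}+\hbar_2^{-1}=k.
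\]
In the tensor product of $\W|_{\hbar=\hbar_1}$ and $\W|_{\hbar=\hbar_2}$ over $\C((\epsilon))$ set
\[
X_i=W_i\otimes1,\qquad Y_i=\epsilon^{-1}(1\otimes W_i-W_i\otimes 1).
\]
For given $i,j$ and $m\geq0$ write $W_{i\,(m)}W_j=\hbar P(\hbar;W)$, where $P$ is a normally ordered differential polynomial. Then
\begin{equation}\label{ope}
\begin{gathered}
X_{i\,(m)}X_j=\hbar_1P(\hbar_1;X),\qquad Y_{i\,(m)}X_j=-\epsilon^{-1}\hbar_1P(\hbar_1;X),\\
Y_{i\,(m)}Y_j=\epsilon^{-2}\big(\hbar_2P(\hbar_2;X+\epsilon Y)+\hbar_1P(\hbar_1;X)\big).
\end{gathered}
\end{equation}
All coefficients lie in $\A$, because $\hbar_1+\hbar_2\in\epsilon^2\A$. In each term the weights of the generators add up to less than $d_i+d_j$. The usual reordering, by induction on this sum \cite{DSK}, shows that the ordered monomials in $X_i$, $Y_i$ and their derivatives span a vertex subalgebra $\mathcal V$ over $\A$. They form a basis, as one sees by counting dimensions over $\C((\epsilon))$. The subalgebra $\mathcal V$ contains $a\otimes1$ and $\epsilon^{-1}(1\otimes a-a\otimes1)$ for all $a\in\W$, so it does not depend on the choice of generators.

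\begin{definition}
The Galilean $W$-algebra of $\g$ is $\GW^k(\g)=\mathcal V/\epsilon\mathcal V$.
\end{definition}

This vertex algebra is freely generated by the $X_i$ and $Y_i$. The sum of the two conformal vectors lies in $\mathcal V$ and gives the central charge
\[
c_L=2\ell+48(\rho|\rho^\vee)-12k(\rho^\vee|\rho^\vee).
\]
The second central charge $c_M\neq0$ used in the literature is only a normalisation of the commuting generators. For $\g=\mathfrak{sl}_3$ we recover $\GW_3(100-24k,c_M)$; see Section \ref{w3}.

Let $E_n$ be the span of the classical modes $W_1(n),\ldots,W_\ell(n)$, and let $E=\bigoplus_nE_n$. We call $n$ the \emph{index}. Every $a\in E$ defines modes $X_a$ and $Y_a$. Let $P_{ab}=\{a,b\}$ be the classical Poisson bracket. Setting $\epsilon=0$ in \eqref{ope} gives
\begin{equation}\label{modes}
\begin{gathered}
[X_a,X_b]=0,\qquad [Y_a,X_b]=P_{ab}(X),\\
[Y_a,Y_b]=\sum_{c<0}Y_c\,\partial_cP_{ab}(X)+\sum_{c\geq0}\partial_cP_{ab}(X)\,Y_c+R_{ab}(X).
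\end{gathered}
\end{equation}
Here $c$ runs over the modes $W_i(n)$, and the inequalities refer to the index. The term $R_{ab}(X)$ is a finite sum of modes of differential polynomials in the $X_i$. It absorbs the reordering of normally ordered products and the choice of splitting point in the two sums. Only finitely many monomials in \eqref{modes} act non-trivially on a given level of a module.

\section{Highest weight modules}

A highest weight module is generated by a vector $v$ which is killed by the modes of positive index and is an eigenvector of the zero modes. We grade it by the level, $N=\bigoplus_{n\geq0}N_n$, and write $\ch N=\sum\dim N_n\,q^n$. We shall use the following observation twice.
\begin{itemize}
\item[($*$)] Let $v$ be a highest weight vector for the two copies of $\W$ over $\C((\epsilon))$, and suppose that the eigenvalues of $X_i(0)$ and $Y_i(0)$ lie in $\A$. By reordering, the $\A$-span of the ordered monomials in negative modes applied to $v$ is stable under $\mathcal V$. It is free of finite rank at each level. Its reduction modulo $\epsilon$ is a highest weight $\GW^k(\g)$-module.
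\end{itemize}
Together with (W3) this produces, for every highest weight, a Verma module with PBW basis and character $\prod_n(1-q^n)^{-2\ell}$. It also follows that the zero modes commute on the top level of any graded module. Indeed, their commutators act there as fixed combinations of ordered monomials in zero modes, and these vanish at every highest weight.

\subsection{Parametrisation and the stabiliser}\label{param}
The space $\Sigma=f-\rho^\vee+\vv$ is conjugate to the Kostant slice $f+\vv$ by $\exp(-\frac12\ad e)$. By \cite{K}, it consists of regular elements and meets each regular orbit once and transversally. For $\xi\in\Sigma$ the centraliser $\g^\xi$ is abelian and is spanned by the gradients of the invariant polynomials. Multiplying by $z$ and conjugating by $z^{\rho^\vee}$ turns the operator in (W1) into
\begin{equation}\label{oper}
\nabla_A=z\partial_z+A,\qquad A=f-\rho^\vee+\sum_{i,n}W_i(n)z^{-n}p_i.
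\end{equation}
Thus $\Sigma$ is the set of constant $A$. We denote the coordinates $W_i(0)$ of $\xi\in\Sigma$ by $\xi_i$.

Let $\phi_i(\nu,\hbar)$ be the eigenvalue of $W_i(0)$ on the top of the Fock module with $b(0)=\rho^\vee-\hbar\rho-\nu$. The highest weight of $\mathrm{Vir}_\alpha$ on this module is
\begin{equation}\label{vir}
\frac{\alpha(\nu)^2-(1-t)^2}{4t},\qquad\text{with central charge }13-6t-\frac6t,\qquad t=\frac{\hbar(\alpha|\alpha)}2.
\end{equation}
So by (W2), $\phi_i$ is invariant under the Weyl group. Also by (W2), the $\phi_i(\nu,0)$ are the coordinates of the point $\xi(\nu)\in\Sigma$ conjugate to $f-\nu$. Define polynomials $\psi_i$ on $\Sigma$ by $\psi_i(\xi(\nu))=\partial_\hbar\phi_i(\nu,0)$.

\begin{definition}
For $\xi\in\Sigma$ and $\eta=\sum\eta_ip_i\in\vv$, let $M(\xi,\eta)$ be the Verma module with
\[
X_i(0)v=\xi_iv,\qquad Y_i(0)v=(\eta_i+2\psi_i(\xi))v,
\]
and let $L(\xi,\eta)$ be its irreducible quotient.
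\end{definition}

Every highest weight is of this form. For $\mu,\lambda\in\h$, the product of the two Fock modules with $\nu_j=\mu-\hbar_j\lambda/2$ has in the limit the highest weight
\begin{equation}\label{fock}
[\mu,\lambda]:=\Big(\xi(\mu),\ \frac{d}{ds}\xi(\mu-s\lambda)\Big|_{s=0}\Big).
\end{equation}

To a highest weight $(\xi,\eta)$ we attach the \emph{stabiliser} $\kk$ and a functional $\Lambda\in\kk_0^*$:
\[
\kk=\bigoplus_{n\in\Z}\kk_n\subset\g,\qquad\kk_n=\{u\in\g:[\xi,u]=-nu\},\qquad\Lambda(u)=(\eta|u).
\]
So $\kk$ is the centraliser of the monodromy $\exp(2\pi\iu\xi)$, and $\kk_0=\g^\xi$. By transversality, $\eta\mapsto\Lambda$ is a bijection $\vv\to\kk_0^*$. We extend functionals on $\kk_0$ by zero to $\kk$. The Verma module and the irreducible highest weight module for $\kk=\kk_{<0}\oplus\kk_0\oplus\kk_{>0}$ are denoted by $M_\kk(\cdot)$ and $L_\kk(\cdot)$. They are graded so that $\kk_n$ lowers the level by $n$.

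After conjugation, the Jordan decomposition of $\xi$ is $-\mu+f_0$, where $\mu\in\h$ and $f_0$ is a principal nilpotent element of $\el_0=\g^\mu$. Let $(e_0,h_0,f_0)$ be an $\mathfrak{sl}_2$-triple in $\el_0$ with $h_0\in\h$, and let $\tor\ni\mu$ be the centre of $\el_0$. Let $\el$ be the sum of the eigenspaces of $\ad\mu$ with integer eigenvalues. Then $\kk=\el^{f_0}$. Let $F^i\subset\kk$ be the sum of the eigenspaces of $\ad h_0$ with eigenvalues $\leq-i$. Then $F^0=\kk$ and $[F^i,F^j]\subset F^{i+j}$. The ideal $\uu=F^1$ is the unipotent radical of $\kk$. We have $\kk_0=\tor\oplus\uu_0$, so $\tor$ is a Cartan subalgebra of the reductive algebra $\kk/\uu$.

For a $\tor$-stable subspace $\mathfrak p\subset\kk$, let $\rho_{\mathfrak p}$ be the half-sum of the $\tor$-weights of $\mathfrak p_{>0}$, extended by zero to $\uu_0$. Thus $2\rho_\kk$ is the trace of $\kk_0$ on $\kk_{>0}$.

\begin{lemma}\label{fockweights}
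For the weight $[\mu,\lambda]$ we have $\Lambda|_\tor=\lambda|_\tor$ and $\Lambda(\uu_0)=0$. Hence a weight is of the form \eqref{fock} if and only if $\Lambda(\uu_0)=0$. In particular this holds when $\mu$ is regular, and then $\kk=\el$.
\end{lemma}
\begin{proof}
The point $\xi(\mu-s\lambda)$ is conjugate to $f-\mu+s\lambda$, and $[\g,\xi]$ is orthogonal to $\g^\xi$. So on $\g^{f-\mu}$ the functional $\Lambda$ is the pairing with $\lambda$. An element of $\exp\ad\n_-$ moves $f-\mu$ to $-\mu+f_0$ with $f_0\in\n_-$, and it fixes $\lambda$ modulo $\n_-$. It remains to note that $\tor\subset\h$ and $\uu_0\subset\n_-$.
\end{proof}

For $a,b\in E$ let $B(a,b)=P_{ab}(\xi)$, and let $[a,b]_\xi\in E$ be the differential of $P_{ab}$ at $\xi$.

\begin{lemma}\label{isotropy}
The maps $\kk_n\to E_n$, $u\mapsto\sum_i(u|p_i)W_i(n)$, identify $\kk$ with the radical of $B$. They identify the bracket of $\kk$ with $[\ ,\ ]_\xi$.
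\end{lemma}
\begin{proof}
Let $\langle\ ,\ \rangle$ be the constant term of $(\,|\,)$ on $\g((z))$. We use the standard form of the Drinfeld--Sokolov bracket \cite{DS}. For $A$ as in \eqref{oper} and $a\in E$ there is a unique $u_a\in\g((z))$ such that $\langle u_a,\cdot\rangle=a$ on $\vv((z))$ and $\nabla_Au_a\in\vv((z))$. It depends polynomially on $A$, and $\{a,b\}(A)=\langle\nabla_Au_a,u_b\rangle$.

So $a$ is in the radical of $B$ if and only if $\nabla_\xi u_a=0$. The kernel of $\nabla_\xi$ is $\bigoplus_n\kk_nz^n$, which proves the first claim. Let $a,b$ lie in the radical. The derivative of $\{a,b\}$ at $\xi$ in a direction $\dot A$ is
\[
\langle\nabla_\xi\dot u_a+[\dot A,u_a],u_b\rangle=\langle\dot A,[u_a,u_b]\rangle,
\]
because $\nabla_\xi$ is skew-adjoint and kills $u_b$.
\end{proof}

\subsection{A filtration lemma}
The next lemma will be applied twice, first to $\GW^k(\g)$ and then to $\kk$.

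Let $L=\bigoplus_{m\geq0}L_m$ have finite-dimensional levels, with $L_0=\C v$. Let $L^*$ be the graded dual, on which operators act from the right, and let $v^*$ be dual to $v$. An operator has index $n$ if it lowers the level by $n$.

Let $H$ be a vector space with two $\Z$-gradings, by index and by \emph{degree}, whose components $H_n$ of fixed index are finite-dimensional. Let $\mathfrak a$ be a vector space graded by index and placed in degree $0$. Suppose that $H\oplus\mathfrak a$ acts on $L$ by linear operators, compatibly with the index. Homogeneous elements of $H$ or $\mathfrak a$ are called \emph{letters}, and their products \emph{words}. Degrees add, and the empty word has degree $0$. We write $O(d)$ for an operator which on each level agrees with a linear combination of words of degree at least $d$. Assume the following.
\begin{itemize}
\item[(A)] No graded subspace other than $0$ and $L$ is stable under all letters.
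\item[(B)] $\langle v^*,Tv\rangle=0$ for every word $T$ of positive degree.
\item[(C)] For letters $a,b\in H$ and $u\in\mathfrak a$,
\[
[a,b]=\omega(a,b)+O(\deg a+\deg b+1),\qquad[u,a]=u\cdot a+O(\deg a+1).
\]
Here $\omega$ is a skew form on $H$ of index $0$ and degree $0$. The map $a\mapsto u\cdot a$ is an endomorphism of $H$ of degree $0$, with the same index as $u$.
\item[(D)] The radical $H^\circ$ of $\omega$ contains $H_0$ and lies in positive degrees.
\end{itemize}
Let $L^d$ be the span of the vectors $Tv$ with $\deg T\geq d$, and put $\bar L=\bigoplus_dL^d/L^{d+1}$. A letter $a$ induces an operator $\bar a$ on $\bar L$. Let $\Omega\subset\bar L$ be the common kernel of the $\bar a$ with $a\in H_{>0}$, and put $\bar H=H/H^\circ$.

\begin{lemma}\label{filt}
\begin{enumerate}
\item $H^\circ$ acts by zero on $\bar L$, and $\bar L=S(\bar H_{<0})\otimes\Omega$. In particular $\ch L=\ch\Omega\cdot\prod_{n\geq1}(1-q^n)^{-\dim\bar H_n}$.
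\item Let $\Pi$ be the projection onto $\Omega$ along $\bar H_{<0}\bar L$, and let $\zeta_u=\Pi\bar u|_\Omega$ for $u\in\mathfrak a$. No graded subspace of $\Omega$ other than $0$ and $\Omega$ is stable under all $\zeta_u$.
\item Each $u\in\mathfrak a$ acts on $\bar H$. If $u,u'\in\mathfrak a$ have indices $n\geq n'$, then
\[
[\zeta_u,\zeta_{u'}]=\Pi[\bar u,\bar u']|_\Omega+\frac12\,\delta_{n+n',0}\sum_{j=1}^n\tr_{\bar H_j}(uu').
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Filter $L^*$ in the same way, starting from $v^*$. By (A) both filtrations are exhaustive. By (B), $L^{*d}$ is orthogonal to $L^{d'}$ when $d+d'>0$. Hence both filtrations are finite on each level, so $\ch\bar L=\ch L$. The pairing induces a pairing of $\gr L^*$ with $\bar L$.

Choose letters $a_s$ of positive index and $a_s^*$ of negative index which form a basis of a complement of $H^\circ$ and satisfy $\omega(a_s,a_t^*)=\delta_{st}$. On $\bar L$ they generate a Heisenberg algebra, which commutes with $H^\circ$. Therefore $\bar L=\F\otimes\Omega'$, where $\F=\C[\bar a_s^*]$ and $\Omega'$ is the common kernel of the $\bar a_s$. For now let $\Pi$ and $\zeta_u$ refer to this decomposition. We shall see that $H^\circ$ acts by zero, so that $\Omega'=\Omega$.

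The operator $\NN=\sum_sa_s^*a_s$ preserves the levels and the filtration. It induces on $\bar L$ the operator $\bar\NN$ which counts the degree in $\F$. For $w\in\Omega'$ and $u\in\mathfrak a$, (C) gives
\begin{equation}\label{number}
\bar\NN\bar uw=-\sum_s\bar a_s^*\,\overline{u\cdot a_s}\,w.
\end{equation}
Let $\Omega''\subset\Omega'$ be generated from $\bar v$ by $H^\circ$ and the $\zeta_u$. By \eqref{number}, $\bar u\Omega''\subset\F\otimes\Omega''$. By (C), $\F\otimes\Omega''$ is then stable under all letters, so $\Omega''=\Omega'$. By (D), $\Omega'$ therefore lies in degrees $\geq0$. The same argument applies to the corresponding subspace $\Omega^*\subset\gr L^*$, the common kernel of the $\bar a_s^*$.

Let $K\subset L$ and $K^*\subset L^*$ be the generalised kernels of $\NN$. They are in perfect duality. On each level the projections onto them are polynomials in $\NN$, so $\gr K=\Omega'$ and $\gr K^*=\Omega^*$. Hence $K\subset L^0$ and $K^*\subset L^{*0}$. Now $K\cap L^1$ is orthogonal to $K^*$, so it is zero. Likewise $K^*\cap L^{*1}=0$. Thus $\Omega'$ and $\Omega^*$ are concentrated in degree $0$ and are in perfect duality.

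Since $H^\circ$ raises the degree, it kills $\Omega'$ and $\Omega^*$, and hence acts by zero. This proves (1). Moreover, $\Omega$ is generated from $\bar v$ by the $\zeta_u$, and its dual $\Omega^*$ is generated from $\bar v^*$ by their adjoints. This proves (2).

The Jacobi identity on $\bar L$ gives $\omega(u\cdot a,b)+\omega(a,u\cdot b)=0$, so $u$ acts on $\bar H$. In \eqref{number} only the terms with $u\cdot a_s$ of negative index survive, and they have degree $2$ in $\F$. So for any homogeneous $u,u'\in\mathfrak a$ and $w\in\Omega$,
\[
(1-\Pi)\bar u'w=-\frac12\sum\bar a_s^*\,\overline{u'\cdot a_s}\,w,\qquad
\Pi\bar u(1-\Pi)\bar u'w=-\frac12\sum\omega(u\cdot a_s^*,u'\cdot a_s)\,w,
\]
where both sums are over those $s$ for which $u'\cdot a_s$ has negative index. The second sum vanishes unless $u$ and $u'$ have indices $n>0$ and $-n$. In that case it equals $\sum_{j=1}^n\tr_{\bar H_j}(uu')$, because $\omega(u\cdot a_s^*,u'\cdot a_s)=\omega(uu'\cdot a_s,a_s^*)$ and $\bar H_0=0$. Since $\Pi\bar u\bar u'w=\zeta_u\zeta_{u'}w+\Pi\bar u(1-\Pi)\bar u'w$, (3) follows.
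\end{proof}

We also note an elementary identity. Let $U$ be a finite-dimensional graded space, and let $u$ and $u'$ shift the grading by $n>0$ and $-n$. Since $\tr_{U_j}(u'u)=\tr_{U_{j+n}}(uu')$, we have
\begin{equation}\label{trace}
\sum_{j=1}^n\tr_{U_j}(uu')=\tr_{U_{>0}}[u,u'].
\end{equation}

\subsection{Reduction to the stabiliser}\label{red}
Let $L=L(\xi,\eta)$. Put $x_a=X_a-a(\xi)$. Put $y_a=Y_a$ if $a$ has non-zero index, and $y_{W_i(0)}=Y_i(0)-2\psi_i(\xi)$. Regard $\kk$ as a subspace of $E$ by Lemma \ref{isotropy}. Then $E_0=\kk_0$, and for $a\in E_0$ we have $x_av=0$ and $y_av=\Lambda(a)v$. Choose a graded complement $E'$ of $\kk$ in $E$ and set
\[
\deg x_a=1\quad(a\in E),\qquad\deg y_u=0\quad(u\in\kk),\qquad\deg y_a=-1\quad(a\in E').
\]
We take $H=x_E\oplus y_{E'}$ and $\mathfrak a=y_\kk$. Expanding \eqref{modes} at $\xi$ gives
\begin{align}
[y_a,x_b]&=B(a,b)+x_{[a,b]_\xi}+O(2),\label{yx}\\
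[y_a,y_b]&=y_{[a,b]_\xi}+Q_{ab}+r_{ab}(\xi)+O(1).\label{yy}
\end{align}
Here $Q_{ab}$ is a sum of multiples of $y_cx_d$ with $c<0$ and of $x_dy_c$ with $c\geq0$. The scalar $r_{ab}(\xi)$ is bilinear in $a,b$, polynomial in $\xi$ and independent of $\eta$. It vanishes unless the indices of $a$ and $b$ add up to zero.

Condition (A) holds because $L$ is irreducible. Condition (C) follows from \eqref{yx} and \eqref{yy}, with $\omega(y_a,x_b)=B(a,b)$ and $\omega(x,x)=\omega(y,y)=0$. So $H^\circ=x_\kk$, and (D) holds. The space $\bar H$ consists of two copies of $E/\kk$, on which $u\in\kk$ acts by $[u,\cdot]_\xi$.

We prove (B) by induction on the number of letters $y$. A word of positive degree contains some $x_b$. Move it to the left end if its index is negative, and to the right end otherwise. There it kills $v^*$ or $v$. By \eqref{yx}, and because $B(\kk,\cdot)=0$, the commutators produce words with fewer letters $y$ and no smaller degree. This proves (B).

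Lemma \ref{filt} now gives
\begin{equation}\label{omega}
\ch L=\ch\Omega\cdot\prod_{n\geq1}(1-q^n)^{2\dim\kk_n-2\ell}.
\end{equation}
Put $\zeta'_u=\zeta_{y_u}-2\rho_\kk(u)$ for $u\in\kk$. The ordering in $Q_{uu'}$ gives $\Pi\bar Q_{uu'}\Pi=0$. The trace on $E_j/\kk_j$ is the trace on $E_j$ minus the trace on $\kk_j$. So Lemma \ref{filt}(3), \eqref{yy} and \eqref{trace} with $U=\kk$ yield
\begin{equation}\label{proj}
[\zeta'_u,\zeta'_{u'}]=\zeta'_{[u,u']}+\Phi(u,u'),
\end{equation}
where $\Phi$ is a skew form of index $0$. For $u\in\kk_n$, $u'\in\kk_{-n}$ and $n>0$ it is given by
\begin{equation}\label{Phi}
\Phi(u,u')=r_{uu'}(\xi)+\sum_{j=1}^n\tr_{E_j}[u,[u',\cdot\,]_\xi]_\xi.
\end{equation}
Applying \eqref{proj} to $\bar v$ shows that $\Phi(\kk_0,\kk_0)=0$.

\subsection{Vanishing of the cocycle}\label{cocycle}
The dimension of $\kk$ jumps as $\xi$ varies. However, the right-hand side of \eqref{Phi} is a polynomial function on all of $\Sigma\times E_n\times E_{-n}$, and it does not involve $\eta$. This lets us argue by continuity.

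\begin{proposition}\label{vanish}
$\Phi=0$ for every $\xi\in\Sigma$.
\end{proposition}
\begin{proof}
By \eqref{proj} and the Jacobi identity, $\Phi$ is a $2$-cocycle. Since $\Phi(\kk_0,\kk)=0$, it is $\tor$-invariant. So it suffices to consider $u\in\kk_n$ and $u'\in\kk_{-n}$, $n>0$, with opposite $\tor$-weights.

Call a regular element of $\g$ \emph{good} if $\Phi=0$ at the point of $\Sigma$ conjugate to it. We use the following principle.
\begin{itemize}
\item[($**$)] Suppose that $(\xi_s,u_s,u'_s)\to(\xi,u,u')$, where $\xi_s$ is good, $[\xi_s,u_s]=-nu_s$ and $[\xi_s,u'_s]=nu'_s$. Then $\Phi(u,u')=0$.
\end{itemize}
Indeed, $G\times\Sigma\to\g$ is a submersion. So $\Ad(g_s)\xi_s\in\Sigma$ for some $g_s\to1$, and we can pass to the limit in \eqref{Phi}.

\emph{Step 1.} Suppose that $\alpha(\mu)=n\in\N$ and that no root other than $\pm\alpha$ is an integer on $\mu$. We show that $-\mu$ is good. Using the Weyl group, we may assume that $\alpha$ is simple. We have $\kk=\g_{-\alpha}\oplus\h\oplus\g_\alpha$.

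Take $\lambda=\alpha$ in \eqref{fock}. Then $\alpha(\nu_j)=n-t_j$, where $t_j=\hbar_j(\alpha|\alpha)/2$. So \eqref{vir} is the Kac weight $h_{n,1}$, and the Virasoro Verma module of this weight has a singular vector at level $n$. Tensor its irreducible quotient with the Fock module over $\pi_{\alpha^\perp}$. By (W2) we get a module over the $j$-th copy of $\W$ with highest weight $\phi(\nu_j,\hbar_j)$. Its character is bounded coefficientwise by $(1-q^n)\prod_m(1-q^m)^{-\ell}$. Applying ($*$) to the product of these two modules gives
\[
\dim L[\mu,\alpha]_n\leq\dim M[\mu,\alpha]_n-2.
\]
On the other hand, $\Omega$ lives in levels divisible by $n$. So by \eqref{omega}, $\dim L_n=\dim M_n-2+\dim\Omega_n$. Hence $\Omega_n=0$. Choose root vectors with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$ and apply \eqref{proj} to $\bar v$. We obtain
\[
0=(\Lambda-2\rho_\kk)(\alpha^\vee)+\Phi(e_\alpha,e_{-\alpha}).
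\]
Here $\Lambda=\alpha=2\rho_\kk$ by Lemma \ref{fockweights}, so $\Phi=0$.

\emph{Step 2.} Let $\mu$ be any regular element of $\h$. Then $\tor=\h$, so we only need to consider $u=e_\alpha$ and $u'=e_{-\alpha}$ with $\alpha(\mu)=n$. The points of Step 1 are dense in the hyperplane $\alpha=n$. By ($**$), all regular semisimple elements are good.

\emph{Step 3.} Let $\xi=-\mu+f_0$ be arbitrary. Let $\g_{\pm\beta}$ be $\tor$-weight spaces with $\beta(\mu)=n$. They are modules over the triple $(e_0,h_0,f_0)$, and $\kk\cap\g_{\pm\beta}$ is the kernel of $f_0$.

Since $\el_0$ is a Levi subalgebra, two roots with the same restriction to $\tor$ differ by an element of the root lattice of $\el_0$. The element $h_0$ is even on this lattice. Hence all eigenvalues of $h_0$ on $\g_{\pm\beta}$ have the same parity $\kappa\in\{0,1\}$. Choose $t\in\tor$ with $\beta(t)=\kappa$ and put
\[
\xi_s=-\mu+f_0+s(h_0-t).
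\]
For small $s\neq0$ this element is conjugate to $-\mu+s(h_0-t)$, which is regular semisimple. So $\xi_s$ is good. On $\g_{\pm\beta}$ we have
\[
\ad\xi_s\pm n=\ad(f_0+sh_0)\mp s\kappa.
\]
By the parity statement, this operator has a non-zero kernel on every irreducible $\mathfrak{sl}_2$-summand. At $s=0$ its kernel on that summand is the line killed by $f_0$, so the kernels converge to this line. Thus all $u\in\kk\cap\g_\beta$ and $u'\in\kk\cap\g_{-\beta}$ are limits as in ($**$), and $\Phi(u,u')=0$.
\end{proof}

So $u\mapsto\zeta'_u$ is a representation of $\kk$ on $\Omega$. It has highest weight $\Lambda-2\rho_\kk$, and it is irreducible by Lemma \ref{filt}(2). Together with \eqref{omega} this proves the following theorem.

\begin{theorem}\label{reduction}
For every $k\in\C$ and every highest weight $(\xi,\eta)$,
\[
\ch L(\xi,\eta)=\prod_{n\geq1}(1-q^n)^{2\dim\kk_n-2\ell}\cdot\ch L_\kk(\Lambda-2\rho_\kk).
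\]
\end{theorem}

By Lemma \ref{fockweights}, this is \eqref{regular} when $\mu$ is regular.

\section{Character formula}

\subsection{Irreducible modules over the stabiliser}
When $\mu$ is singular, $\kk$ is not reductive and a second reduction is needed. For $\Lambda\in\kk_0^*$ let $\perp$ refer to the form $\Lambda([a,b])$ on $\kk$, and put
\[
\s=\uu^\perp,\qquad\uu^\circ=\uu\cap\kk^\perp.
\]
Both spaces depend only on $\Lambda|_\uu$. Note that $\kk_0\subset\kk^\perp$, and that $\s$ is the stabiliser of $\Lambda|_\uu$.

\begin{lemma}
There is a reductive subalgebra $\m$ with Cartan subalgebra $\tor$ such that $\s=\m\oplus(\s\cap\uu)$.
\end{lemma}
\begin{proof}
The Chevalley anti-involution of $\g$ preserves the invariant polynomials, so it maps $\xi$ to a conjugate element. Composing it with an element of $G$ gives an anti-automorphism $\tau$ which fixes $\xi$. Then $\tau$ fixes the gradients of the invariants at $\xi$, so it fixes $\kk_0$ pointwise. It maps $\kk_n$ to $\kk_{-n}$ and negates the $\tor$-weights. It preserves $\uu$ and $\Lambda$, and therefore $\s$.

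So the image of $\s$ in $\kk/\uu$ contains $\tor$ and has a symmetric set of roots. It is therefore reductive, and $\s\cap\uu$ is the unipotent radical of the algebraic Lie algebra $\s$. Take for $\m$ a Levi factor containing $\tor$.
\end{proof}

The root system of $\m$ does not depend on this choice. We have $\m_0=\tor$, and we declare the roots of $\m_{>0}$ to be positive.

\begin{proposition}\label{second}
For every $\Lambda\in\kk_0^*$,
\[
\ch L_\kk(\Lambda)=\prod_{n\geq1}(1-q^n)^{\dim\m_n+\dim\uu^\circ_n-\dim\kk_n}\cdot\ch L_\m(\Lambda|_\tor+\rho_\kk-\rho_\m-\rho_{\uu^\circ}).
\]
\end{proposition}
\begin{proof}
Put $C_j=(F^{j+1})^\perp$ for $j\geq0$. This is an increasing exhaustive filtration of $\kk$ with $C_0=\s$. Choose a $\tor$-stable decomposition $\kk=\bigoplus_{i,j\geq0}\kk^{ij}$ such that
\[
F^i\cap C_j=\bigoplus_{i'\geq i,\ j'\leq j}\kk^{i'j'},\qquad\kk^{00}=\m.
\]
For $a\in\kk^{ij}$ we take $a-\Lambda(a)$ as a letter, of degree $i^2-j^2$. Let $\mathfrak a=\m$, and let $H$ be the sum of the other $\kk^{ij}$.

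Let $a\in\kk^{ij}$ and $b\in\kk^{i'j'}$. The identity $\Lambda([[a,b],c])=\Lambda([a,[b,c]])-\Lambda([b,[a,c]])$ shows that
\[
[a,b]\in F^{i+i'}\cap C_{j''},\qquad j''=\max(j-i',j'-i,0).
\]
So the degrees of the components of $[a,b]$ exceed $\deg a+\deg b$ by at least
\[
2ii'+j^2+j'^2-j''^2\geq0.
\]
This number is positive if $a,b\in H$. Indeed, if it vanishes, we may assume that $i'=0$. Then $j'>0$, which forces $j=0$ and $j''=j'$. This gives $i=0$, a contradiction.

The constant $\Lambda([a,b])$ can be non-zero only if $i'\leq j$ and $i\leq j'$. In that case $\deg a+\deg b\leq0$, with equality exactly when $(i',j')=(j,i)$. Thus (C) holds, and $\omega$ is the part of $\Lambda([\ ,\ ])$ which pairs $\kk^{ij}$ with $\kk^{ji}$.

Condition (A) is clear. Condition (B) follows by induction on the length of the word: move one letter to the end where it kills $v$ or $v^*$, and note that the commutators give shorter words of no smaller degree.

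Next let $a\in\kk^{ij}\subset H$. Then $\omega(a,\cdot)=0$ if and only if $a$ is orthogonal to $F^j\cap C_i$. By linear algebra this means that $a\in F^{i+1}+(F^j)^\perp$. If $j\geq1$, it follows that $a\in F^{i+1}\cap C_j+F^i\cap C_{j-1}$, so $a=0$. If $j=0$, it means that $a$ is the $\kk^{i0}$-component of an element of $\uu^\circ\cap F^i$. Hence (D) holds. Moreover $H^\circ\cong\uu^\circ$ and $\bar H\cong\kk/(\m\oplus\uu^\circ)$ as $\tor$-modules.

We apply Lemma \ref{filt}. Define $\zeta_u$ using $u\in\m$ itself, which differs from the corresponding letter by a scalar. The space $\bar H$ is a finite-dimensional $\m$-module. By Lemma \ref{filt}(3) and \eqref{trace},
\[
[\zeta_u,\zeta_{u'}]=\zeta_{[u,u']}+\delta([u,u']),\qquad\delta=\tfrac12\tr_{\bar H_{>0}}=\rho_\kk-\rho_\m-\rho_{\uu^\circ}.
\]
So $u\mapsto\zeta_u+\delta(u)$ makes $\Omega$ the irreducible $\m$-module of highest weight $\Lambda|_\tor+\delta$. Lemma \ref{filt}(1) gives the formula.
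\end{proof}

\subsection{Kazhdan--Lusztig formula and simplicity}
Given a highest weight $(\xi,\eta)$, define $\kk$, $\Lambda$, $\m$ and $\uu^\circ$ as above, and put
\[
\chi=\Lambda|_\tor-\rho_\kk-\rho_{\uu^\circ}\in\tor^*.
\]
In the integral Weyl group of $\chi$ for $\m$, let $w$ be the shortest element such that $\chi_0=w^{-1}\chi$ is antidominant. The Kazhdan--Lusztig theorem (\cite{BB}, \cite{BK}, \cite{S}; see \cite[Chapters 7 and 8]{H}) states that in the Grothendieck group
\[
[L_\m(\chi-\rho_\m)]=\sum_{y\leq w}(-1)^{l(w)-l(y)}P_{y,w}(1)\,[M_\m(y\chi_0-\rho_\m)].
\]
Here the length, the Bruhat order and the polynomials $P_{y,w}$ are those of the integral Weyl group.

Subtracting $2\rho_\kk$ from $\Lambda$ changes neither $\m$ nor $\uu^\circ$. So we can combine Theorem \ref{reduction}, Proposition \ref{second} and the last formula, and we arrive at the main result.

\begin{theorem}\label{main}
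Let $\g$ be any simple Lie algebra and let $k\in\C$. For every irreducible highest weight $\GW^k(\g)$-module,
\[
\ch L(\xi,\eta)=\prod_{n\geq1}(1-q^n)^{\dim\kk_n+\dim\uu^\circ_n-2\ell}\ \sum_{y\leq w}(-1)^{l(w)-l(y)}P_{y,w}(1)\,q^{(\chi-y\chi_0)(\mu)}.
\]
\end{theorem}

In the parametrisation $(\xi,\eta)$ the right-hand side does not depend on the central charge.

\begin{corollary}\label{simple}
\begin{enumerate}
\item $M(\xi,\eta)$ is reducible if and only if $\alpha(\mu)\in\N$ for some root $\alpha$.
\item The vertex algebra $\GW^k(\g)$ is simple for every $\g$ and every $k\in\C$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The condition says that $\kk_n\neq0$ for some $n>0$. If it fails, Theorem \ref{reduction} gives $\ch L=\ch M$. If it holds, take the least such $n$. At level $n$ the module $L_\kk(\Lambda-2\rho_\kk)$ has dimension at most $\dim\kk_n$, and it vanishes at the levels strictly between $0$ and $n$. So $\dim L_n\leq\dim M_n-\dim\kk_n$.

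(2) The vacuum of $\W$ corresponds to $\nu=\rho^\vee-\hbar\rho$. Hence the vacuum of $\GW^k(\g)$ has weight $[\rho^\vee,2\rho]$. In this case $\kk=\g$ and $L_\kk(\Lambda-2\rho_\kk)$ is trivial. The number $\dim\kk_n$ counts the roots of height $n$, so it equals $\#\{i:d_i>n\}$. The irreducible quotient of the vacuum module therefore has character $\prod_i\prod_{n\geq d_i}(1-q^n)^{-2}$. This is the character of $\GW^k(\g)$.
\end{proof}

\subsection{Composition factors of Verma modules}
Verma modules may have infinite length. As usual, multiplicities are defined by composition series up to a given level. The weights of subsingular vectors, in the sense of \cite{R}, are the highest weights of the composition factors. Define $\mathcal P(\gamma)$ as the multiplicity of the $\tor$-weight $-\gamma$ in $S(\kk_{<0})$.

\begin{theorem}\label{mult}
Every composition factor of $M(\xi,\eta)$ is of the form $L(\xi,\eta')$. If $\Lambda'$ corresponds to $\eta'$, then
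\[
[M(\xi,\eta):L(\xi,\eta')]=\sum_\gamma\mathcal P(\gamma)\,[M_\kk(\Lambda-2\rho_\kk-\gamma):L_\kk(\Lambda'-2\rho_\kk)].
\]
\end{theorem}
\begin{proof}
Filter $M=M(\xi,\eta)$ by the number of factors $y$ in a PBW monomial. By \eqref{modes}, the associated graded space is the polynomial ring in $x_a,y_a$, $a\in E_{<0}$. Let $h\in E_0=\kk_0$. The operator $x_h$ lowers the filtration, so it is nilpotent on each level. This proves the first claim.

For a graded space with an action of $h$, let $\operatorname{char}^h$ record the eigenvalues of $h$ on each level, with algebraic multiplicities. On $\GW^k(\g)$-modules we let $h$ act by $y_h$. The operator $y_h-\Lambda(h)$ preserves the filtration of $M$. On $\gr M$ it acts as a derivation which sends $x_a$ to $x_{[h,a]_\xi}$ and $y_a$ to $y_{[h,a]_\xi}$, up to terms of higher order in the $x$. Hence
\[
\operatorname{char}^hM=e^{\Lambda(h)}\big(\operatorname{char}^hS(E_{<0})\big)^2.
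\]
Now consider $L(\xi,\eta')$ as in Subsection \ref{red}. By \eqref{number}, $\bar y_h$ preserves $\Omega$. It acts on $S(\bar H_{<0})$ as a derivation. So
\[
\operatorname{char}^hL(\xi,\eta')=e^{2\rho_\kk(h)}\big(\operatorname{char}^hS((E/\kk)_{<0})\big)^2\operatorname{char}^hL_\kk(\Lambda'-2\rho_\kk).
\]
Write $\operatorname{char}^hM$ as a sum over the composition factors and cancel the common factor. The resulting identity holds for all $h\in\kk_0$, so it is an identity of formal characters in generalised $\kk_0$-weights:
\[
\sum_\gamma\mathcal P(\gamma)\operatorname{char}M_\kk(\Lambda-2\rho_\kk-\gamma)=\sum_{\eta'}[M:L(\xi,\eta')]\operatorname{char}L_\kk(\Lambda'-2\rho_\kk).
\]
The characters of irreducible highest weight $\kk$-modules are linearly independent, and the theorem follows.
\end{proof}

\begin{example}\label{rankone}
Let $\mu$ be regular, and suppose that $\alpha$ is the only root with $\alpha(\mu)\in\N$. Put $n=\alpha(\mu)$ and $m=(\lambda|\alpha^\vee)-1$. The quotient $\ch L[\mu,\lambda]/\ch M[\mu,\lambda]$ equals $(1-q^n)(1-q^{mn})$ if $m\in\N$, and $1-q^n$ otherwise. The composition factors of $M[\mu,\lambda]$ are the modules $L[\mu,\lambda-j\alpha]$, $j\geq0$, at level $jn$. The multiplicity is $2$ if $m\in\N$ and $m/2<j\leq m$, and it is $1$ otherwise. For $\g=\mathfrak{sl}_2$ this recovers the known results for $W(2,2)$ (\cite{R1}, \cite{JLPZ}).
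\end{example}

\section{The Galilean $W_3$ algebra}\label{w3}

Let $\g=\mathfrak{sl}_3$. Write $\nu=(\nu_1,\nu_2,\nu_3)\in\h$, and put $\sigma_2(\nu)=\frac12(\nu|\nu)$ and $\sigma_3(\nu)=\nu_1\nu_2\nu_3$. Then $\W[\hbar^{-1}]$ is Zamolodchikov's algebra with central charge $c=50-24\hbar-24\hbar^{-1}$. Its standard generators $L$ and $W$, multiplied by $\hbar$, freely generate $\W$. Their highest weights on the Fock module are \cite{FZ}
\[
\frac{\sigma_2(\nu)}{\hbar}+\frac{c-2}{24},\qquad
\sqrt{\frac{48}{22+5c}}\,\frac{\sigma_3(\nu)}{\hbar^{3/2}}=\iu\sqrt{\tfrac25}\Big(\frac1\hbar+\frac{17}{15}+\cdots\Big)\sigma_3(\nu).
\]
Mark the two copies by superscripts. Fix $c_M\neq0$ and put $\epsilon'=c_M/(c^{(1)}-c^{(2)})$. The four fields
\[
L^{(1)}+L^{(2)},\qquad W^{(1)}+W^{(2)},\qquad\epsilon'(L^{(1)}-L^{(2)}),\qquad\epsilon'(W^{(1)}-W^{(2)})
\]
are obtained from the $X_i,Y_i$ by a linear change which is invertible over $\A$. At $\epsilon=0$ they become the generators $L,W,M,V$ of the standard contraction (\cite{AB}, \cite{RR}), with the brackets of \cite[Definition 2.4]{R}. So $\GW^k(\mathfrak{sl}_3)=\GW_3(c_L,c_M)$ with $c_L=100-24k$.

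Any highest weight $\mathbf h=(h_L,h_W,h_M,h_V)\in\C^4$ can be written as
\begin{align*}
h_M&=\frac{c_M}{24}\big(1-\sigma_2(\mu)\big),&h_L&=k\sigma_2(\mu)+\frac{c_L-4}{24}-A_2,\\
h_V&=-\iu\sqrt{\tfrac25}\,\frac{c_M}{24}\,\sigma_3(\mu),&h_W&=\iu\sqrt{\tfrac25}\Big(\big(k+\tfrac{34}{15}\big)\sigma_3(\mu)-A_3\Big).
\end{align*}
Here $\mu$ is unique up to permutation, and $A_2,A_3\in\C$ are unique. Taking the limit in the Fock weights shows that $\mathbf h$ is the weight $[\mu,\lambda]$ exactly when $A_j=(d\sigma_j)_\mu(\lambda)$ for $j=2,3$. For regular $\mu$ these equations determine $\lambda$.

\begin{theorem}
Let $c_L\in\C$, $c_M\neq0$ and $\mathbf h\in\C^4$. Write $\ch L(\mathbf h)=Z\cdot\prod_{n\geq1}(1-q^n)^{-4}$, and let $\Delta_\mu^+=\{\alpha:\alpha(\mu)\in\N\}$.
\begin{enumerate}
\item If $\Delta_\mu^+$ is empty, then $Z=1$.
\item Let $\mu$ be regular. For $\alpha\in\Delta_\mu^+$ put $n_\alpha=\alpha(\mu)$ and $m_\alpha=(\lambda-\rho_\el|\alpha)$, and let $S=\{\alpha\in\Delta_\mu^+:m_\alpha\in\N\}$. If $\Delta_\mu^+$ has three elements, call them $\alpha,\beta$ and $\theta=\alpha+\beta$. Then $Z=Z_S\prod_{\gamma\in\Delta_\mu^+}(1-q^{n_\gamma})$, where
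\begin{align*}
Z_\emptyset&=1,\qquad Z_{\{\gamma\}}=1-q^{m_\gamma n_\gamma},\\
Z_{\{\alpha,\theta\}}&=1-q^{m_\alpha n_\alpha}-q^{m_\theta n_\theta}+q^{m_\alpha n_\alpha+m_\theta n_\beta},\\
Z_{\{\alpha,\beta,\theta\}}&=Z_{\{\alpha,\theta\}}-q^{m_\beta n_\beta}+q^{m_\beta n_\beta+m_\theta n_\alpha}.
\end{align*}
\item Let $\mu=(a,a,-2a)$ with $3a=\pm n$, $n\in\N$. Then $Z=(1-q^n)^2$ if $A_3+aA_2=0$, and $Z=1-q^n$ otherwise.
\end{enumerate}
Up to permutation, these cases cover all highest weights.
\end{theorem}
\begin{proof}
Part (1) is Corollary \ref{simple}. Part (2) is Theorem \ref{main} with $\m=\kk=\el$, since in types $A_1$ and $A_2$ we have $P_{y,w}=1$ for all $y\leq w$.

In (3), $\el=\mathfrak{sl}_3$ and $f_0$ is a root vector. So $\kk=\tor\oplus\uu$, where $\uu$ is a Heisenberg algebra with centre $\uu_0=\C f_0$ and $\dim\uu_{\pm n}=1$. Thus $\m=\tor$. We have $\uu^\circ=\uu$ if $\Lambda(f_0)=0$, and $\uu^\circ=\uu_0$ otherwise. By Lemma \ref{fockweights}, $\Lambda(f_0)=0$ if and only if $\mathbf h$ is of the form $[\mu,\lambda]$. At this $\mu$ we have $d\sigma_3=-a\,d\sigma_2\neq0$, so the condition is $A_3+aA_2=0$. Now apply Theorem \ref{main}.
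\end{proof}

\begin{remark}
Put $\iota(x,y)=\big(\frac{y+x}2,\frac{y-x}2,-y\big)$. The weight $\mathbf h[\mathsf p,\mathsf q,\mathsf r,\mathsf s]$ of \cite[Section 5]{R} is $[\mu,\lambda]$ with
\[
\mu=\iota(\mathsf p,\mathsf q),\qquad\lambda=\iota(2\mathsf p+\mathsf r-1,\ 2\mathsf q+\mathsf s-1).
\]
The Verma module is thus reducible exactly when one of $\mathsf p$ and $(3\mathsf q\pm\mathsf p)/2$ is a non-zero integer. This agrees with \cite[Theorem 3.3]{R}; the restatement in \cite[Proposition 5.1(iv)]{R} mentions only the first of the three numbers. If $\mathsf p\in\N$ and the other two are not integers, then Example \ref{rankone} applies with $n=\mathsf p$ and $m=2\mathsf p+\mathsf r-2$. For $\mathsf p=\mathsf r=1$ it gives the additional level one vector of \cite[Example 5.3]{R}. Theorem \ref{mult} is the precise form of the expectation in \cite[Remark 5.4]{R} that subsingular vectors are governed by integrality of the parameters.
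\end{remark}

\end{document}
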